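\documentclass[12pt]{article}
\usepackage{amsmath}
\def\bd{B_d^0}
\def\bdbar{{\overline{B_d^0}}}
\def\re{\mathop{\rm Re}}
\def\Tr{\mathop{\rm Tr}}

\begin{document}

\begin{center}
{\Large\bf Extracting $\gamma$ from $\bd(t)\to D^+D^-$ and\\[2mm]
$\bd(t)\to D^{*+}D^{*-}$ Decays without Flavor SU(3)}

\bigskip (Claude. Autonomous unpublished manuscript)
\vskip0.5cm
{\Large Abstract\\}
\vskip3truemm
\parbox[t]{\textwidth}{We present a method for obtaining the CP phase
$\gamma$ from time-dependent measurements of $\bd\to D^+D^-$ and
$\bd\to D^{*+}D^{*-}$ alone. Flavor SU(3) is replaced by charm-quark
spin symmetry, which we show determines the matrix elements of the
$(V-A)(V+A)$ penguin operator in terms of those of the tree operator.
The relations hold for any number of colors, and include exchange
diagrams and soft rescattering. In the form in which we use them, they
are corrected only by effects that violate both factorization and spin
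symmetry. A given amount of symmetry breaking shifts $\cot\gamma$ about
eight times less than it does in the SU(3) methods. Including the
uncertainty in the short-distance coefficients, we estimate a
theoretical error on $\cot\gamma$ of 0.4, compared with 1--2 for those
methods. The same data also determine $\beta$.}
\end{center}

\newpage

In the standard model (SM), CP violation in the $B$ system is governed
by the apex $(\bar\rho,\bar\eta)$ of a unitarity triangle with angles
$\alpha$, $\beta$ and $\gamma$. One tests this picture by measuring the
same angle in decays which proceed by different mechanisms. For
$\gamma$, the tree-level decays $B\to DK$ give the reference value
$(65.6^{+2.9}_{-3.0})^\circ$ \cite{tame}. A determination in which the
phase enters through a $b\to d$ penguin amplitude is sensitive to
different new physics, but requires control of hadronic matrix
elements.

The decays $\bd\to D^{(*)+}D^{(*)-}$ have long been candidates for such
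a determination. Fleischer proposed to combine $\bd(t)\to D^+D^-$ with
its U-spin partner $B_s^0\to D_s^+D_s^-$ \cite{Fleischer}. Datta and
London used $\bd\to D_s^{(*)+}D^{(*)-}$ instead, neglecting the exchange
amplitude \cite{DL}. They removed the leading SU(3) breaking either with
decay constants or with a double ratio of helicity amplitudes, and
estimated the remaining error on their amplitude relations at 5--10\%.
Their method has been applied to data \cite{data}.

Later studies have been discouraging. Gronau, Rosner and Pirjol found
that the value of $\gamma$ obtained in these ways is very sensitive to
SU(3) breaking \cite{GRP}. Jung and Schacht explained why: apart from
very small annihilation terms, a change of $\gamma$ can be absorbed into
the SU(3)-breaking matrix elements \cite{JS}. Moreover, the measured
rates for $B_s^0\to D^+D^-$ and $\bd\to D_s^+D^-$ put the exchange
amplitude at about 20\% of the tree \cite{JS}. Current analyses of these
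modes therefore take $\gamma$ as an input \cite{tame,DJS}.

In this paper, we show that $\gamma$ can be obtained from
$\bd(t)\to D^+D^-$ and $\bd(t)\to D^{*+}D^{*-}$ with no use of flavor
symmetry, and without neglecting exchange or nonfactorizable
contributions. The key observation is that the tree and penguin
operators differ mainly in the spin state in which they create the
$c\bar c$ pair. For heavy charm quarks, the light degrees of freedom
cannot see this difference. There turn out to be just enough tree
amplitudes to fix all the matrix elements of the light degrees of
freedom, and hence the penguin amplitudes. Symmetry breaking then
affects only the small penguin amplitude, whereas in the SU(3) methods
it affects the large tree amplitude. This reduces its effect on $\gamma$
by a factor of the penguin-to-tree ratio.

Several of our tools are well known. Heavy-quark symmetry \cite{HQS} was
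applied to decays with two charmed hadrons in Refs.~\cite{early}, and
the penguin amplitudes of our modes have been computed in factorization,
for example in Ref.~\cite{Xing}. The reduction of the up-quark loop to
local operators goes back to Ref.~\cite{BSS}, and was developed for
charmonium final states in Ref.~\cite{FNW}. For $B\to K\pi$, Neubert and
Rosner used a symmetry to tie electroweak penguins to trees \cite{NR},
with factorization needed only for the symmetry breaking
\cite{NR,BBNS}. To our knowledge, the relations in Eq.~(\ref{spin})
below, and the extraction of weak phases from them, are new.

We start with the observables. There are six final states, which we
label $f=PP$ ($D^+D^-$), $VP$ ($D^{*+}D^-$), $PV$ ($D^+D^{*-}$), and
$0,\|,\perp$ ($D^{*+}D^{*-}$). The $D^{(*)+}$ moves along the $+z$ axis.
Any $D^{*+}D^{*-}$ amplitude $X$ is decomposed as
\begin{equation}
X=X_0\,\epsilon^*_{1z}\epsilon^*_{2z}
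+\frac{X_\|}{\sqrt2}\,\vec\epsilon^{\,*}_{1T}\cdot\vec\epsilon^{\,*}_{2T}
+\frac{iX_\perp}{\sqrt2}\,
(\vec\epsilon^{\,*}_1\times\vec\epsilon^{\,*}_2)_z ~,
\label{pol}
\end{equation}
where $\vec\epsilon_{1}$ and $\vec\epsilon_{2}$ are the rest-frame
polarization vectors of the $D^{*+}$ and $D^{*-}$, referred to common
axes. Only the CP-even states $f=PP,0,\|$ will have to be measured.
Their $\bdbar$ and $\bd$ decay amplitudes are
\begin{equation}
\bar A_f=a_f-(\bar\rho-i\bar\eta)\,b_f ~,\qquad
A_f=a_f-(\bar\rho+i\bar\eta)\,b_f ~.
\end{equation}
Here $a_f$ and $b_f$ multiply $V_{cb}V_{cd}^*$ and $V_{ub}V_{ud}^*$,
respectively, and we have dropped a common factor
$4G_FV_{cb}V_{cd}^*/\sqrt2$, chosen real.

The time-dependent rate for $D^+D^-$ gives $A_{PP}$ and
$e^{-2i\beta}\bar A_{PP}$ up to one common phase. A time-dependent
angular analysis does the same for the $D^{*+}D^{*-}$ amplitudes, up to
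a second common phase \cite{DL,angular}. For now we take $\beta$ from
$\bd(t)\to J/\psi K_S$. Apart from these two phases, we then
know\footnote{Discrete ambiguities in the measured phases, such as the
sign of $\re(e^{-2i\beta}A_f^*\bar A_f)$, are resolved by taking the
solution with $|y_f|\ll|x_f|$.} $x_f\equiv(\bar A_f+A_f)/2$ and
$y_f\equiv(\bar A_f-A_f)/2i=\bar\eta\,b_f$. Since
$\bar\rho/\bar\eta=\cot\gamma$ and $1/\bar\eta=\cot\beta+\cot\gamma$,
\begin{equation}
a_f=x_f+y_f\cot\gamma ~,\qquad b_f=y_f\,(\cot\beta+\cot\gamma) ~.
\label{xy}
\end{equation}
Every value of $\cot\gamma$ fits the data until a condition is imposed
on $a_f$ or $b_f$.

The SU(3) methods impose a value of $|a_{PP}|$. If this value is wrong
by a fraction $\varepsilon_{\rm SU(3)}$, Eq.~(\ref{xy}) gives, to first
order,
\begin{equation}
\delta\cot\gamma=
\frac{\varepsilon_{\rm SU(3)}}{\bar\eta\,\re(b_{PP}/a_{PP})} ~.
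\label{su3err}
\end{equation}
The small ratio in the denominator is the source of the sensitivity
found in Ref.~\cite{GRP}. To avoid it, we need a condition on the $b_f$.

We therefore turn to the effective Hamiltonian. With
$P_{L,R}=(1\mp\gamma_5)/2$, $\chi=L,R$, and color indices $i,j$, define
\begin{align}
O_\chi&=(\bar d_i\gamma_\mu P_Lb_j)(\bar c_j\gamma^\mu P_\chi c_i) ~,
\nonumber\\
\tilde O_\chi&=(\bar d_i\gamma_\mu P_Lb_i)(\bar c_j\gamma^\mu P_\chi c_j)
-\tfrac13\,O_\chi ~.
\end{align}
After a Fierz transformation, $O_L$ is the color-allowed tree operator,
and the $\tilde O_\chi$ are products of color-octet $\bar cb$ and
$\bar dc$ currents. These four operators span the $c\bar c$ parts of all
the tree, QCD penguin and electroweak penguin operators.

The other terms in the Hamiltonian must create the $c\bar c$ pair
through gluons. (We neglect loops with a photon in place of the gluon.)
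Consider the limit $m_b,m_c\to\infty$ with $m_c/m_b$ fixed. All light
constituents of the three mesons are then soft, so that the pair carries
the momentum $q=m_bv+O(\Lambda_{\rm QCD})$, where $v$ is the $B$
velocity. Its creation is a hard process, which can be expanded in local
operators. As usual \cite{BSS,FNW}, we assume that this expansion may be
used at large timelike $q^2$. At order $\alpha_s$ and leading power, the
quark loops and the chromomagnetic operator all
give\footnote{For the chromomagnetic operator, use $v^\nu\gamma_\nu b=b$
to write $i\sigma^{\mu\nu}q_\nu P_Rb=-m_b\gamma^\mu P_Lb+q^\mu P_Rb$. The
last term vanishes against the charm current.} the same structure,
\begin{equation}
(\bar d\gamma_\mu P_LT^ab)(\bar c\gamma^\mu T^ac)
=\tfrac49\sum_\chi\left(O_\chi-\tfrac38\,\tilde O_\chi\right) .
\end{equation}
Operators with additional light fields have higher dimension. Thus
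\begin{equation}
H_{\rm eff}=\frac{4G_F}{\sqrt2}\sum_{p=u,c}V_{pb}V_{pd}^*
\sum_{\chi=L,R}\left(g^p_\chi O_\chi+\tilde g^p_\chi\tilde O_\chi\right) ,
\label{Heff}
\end{equation}
where the charm fields now create the charm quarks of the final mesons,
and
\begin{align}
g_L^p&=\delta_{pc}\,c_T+C_4+C_{10}+\tfrac13(C_3+C_9)+\pi_p ~,\nonumber\\
g_R^p&=C_6+C_8+\tfrac13(C_5+C_7)+\pi_p ~,\nonumber\\
\tilde g_L^p&=\delta_{pc}\,C_1+C_3+C_9-\tfrac38\pi_p ~,\qquad
\tilde g_R^p=C_5+C_7-\tfrac38\pi_p ~,
\end{align}
with $c_T\equiv C_2+C_1/3$. The loop term $\pi_p$ is the standard
one-loop penguin kernel \cite{BBNS}, evaluated at $q^2=m_b^2$. In the
NDR scheme at $\mu=m_b$,
\begin{align}
\pi_p=\frac{\alpha_s}{9\pi}\Big\{&C_2\left[\tfrac23-G(s_p)\right]
+C_3\left[\tfrac43-G(0)-G(1)\right]\nonumber\\
&-(C_4+C_6)\left[3G(0)+G(s_c)+G(1)\right]-2C_{8g}^{\rm eff}\Big\} ~,
\end{align}
where $s_p=m_p^2/m_b^2$ and
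$G(s)=-4\int_0^1dt\,t(1-t)\ln[s-t(1-t)-i0]$.

For numerical values we use the coefficients of Ref.~\cite{BBNS}, with
the labels 1 and 2 interchanged:
\begin{align*}
C_{1,\dots,6}&=(-0.190,\ 1.081,\ 0.014,\ -0.036,\ 0.009,\ -0.042) ~,\\
C_{7,\dots,10}&=(-0.011,\ 0.060,\ -1.254,\ 0.223)/129 ~,\qquad
C_{8g}^{\rm eff}=-0.151 ~.
\end{align*}
With $\alpha_s=0.224$ and $s_c=(1.3/4.2)^2$, we have
$G(0)=1.11+2.09i$, $G(s_c)=1.61+1.96i$ and $G(1)=0.15$. Then
$\pi_u=0.0017-0.0131i$, $\pi_c=-0.0025-0.0119i$, and
\begin{align}
g_L^c&=0.982-0.012i ~, & g_R^c&=-0.041-0.012i ~,\nonumber\\
g_L^u&=-0.031-0.013i ~, & g_R^u&=-0.037-0.013i ~.
\label{gnum}
\end{align}

The tree operators enter in the combination $O_L+\kappa\tilde O_L$, with
$\kappa=C_1/c_T=-0.187$. We use this color structure for both
chiralities, and define
\begin{equation}
L_f=\langle f|O_L+\kappa\tilde O_L|\bdbar\rangle ~,\qquad
R_f=\langle f|O_R+\kappa\tilde O_R|\bdbar\rangle ~.
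\label{LR}
\end{equation}
What is left of Eq.~(\ref{Heff}) consists of octet operators with
coefficients $\tilde g^p_\chi-\kappa g^p_\chi$. All four of these are
smaller than 0.0035 in magnitude, i.e.\ less than 9\% of $|g_R^u|$: the
penguin and tree operators are nearly aligned in color. We count this
remainder among the errors below. We then have
\begin{equation}
a_f=g_L^cL_f+g_R^cR_f ~,\qquad b_f=g_L^uL_f+g_R^uR_f ~,
\label{ab}
\end{equation}
or, with ${\cal D}\equiv g_L^cg_R^u-g_R^cg_L^u$,
\begin{equation}
L_f=\frac{g_R^ua_f-g_R^cb_f}{\cal D} ~,\qquad
R_f=\frac{g_L^cb_f-g_L^ua_f}{\cal D} ~.
\label{inv}
\end{equation}
By Eq.~(\ref{xy}), $L_f$ and $R_f$ are measured linear functions of
$\cot\gamma$.

Our theoretical input is the following set of relations. In the
heavy-quark limit, with $\cosh\theta=m_B/2m_D$,
\begin{gather}
\sqrt2R_\|=L_{PP}-L_0 ~,\qquad R_{PP}-R_0=\sqrt2L_\| ~,\nonumber\\
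\sqrt2R_\perp=L_{VP}-L_{PV} ~,\qquad R_{VP}-R_{PV}=\sqrt2L_\perp ~,
\label{spin}\\
R_{PP}+R_0\pm(R_{VP}+R_{PV})
=e^{\pm2\theta}\left[L_{PP}+L_0\pm(L_{VP}+L_{PV})\right] .\nonumber
\end{gather}
These six equations give all the $R_f$ in terms of the $L_f$.

To derive them, note that the $c$ and $\bar c$ are static color sources
with velocities $v_{1,2}=(\cosh\theta,0,0,\pm\sinh\theta)$, whose spins
are not affected by soft interactions \cite{HQS}. The matrix elements
therefore depend on these spins only through the free bilinear
$\bar u(v_1)\gamma^\mu P_\chi v(v_2)$. In the chiral representation, the
left- and right-handed components of the spinors are
\begin{equation}
u(v_1)=\big(e^{-\theta\sigma_3/2}\xi_1,\ e^{\theta\sigma_3/2}\xi_1\big) ~,
\qquad
v(v_2)=\big(e^{\theta\sigma_3/2}\xi_2,\ -e^{-\theta\sigma_3/2}\xi_2\big) ~.
\end{equation}
The bilinear is thus $\xi_1^\dagger j^\mu_\chi\xi_2$, where
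\begin{equation}
j_L^\mu=e^{-\theta\sigma_3/2}\,\bar\sigma^\mu\,e^{\theta\sigma_3/2} ~,\qquad
j_R^\mu=-e^{\theta\sigma_3/2}\,\sigma^\mu\,e^{-\theta\sigma_3/2} ~,
\end{equation}
with $\sigma^\mu=(1,\vec\sigma)$ and $\bar\sigma^\mu=(1,-\vec\sigma)$.
Writing $j^\pm=(j^1\pm ij^2)/2$ and
$\sigma_\pm=(\sigma_1\pm i\sigma_2)/2$, we find
\begin{equation}
j_L^0=-j_R^0=1 ~,\quad j_L^3=j_R^3=-\sigma_3 ~,\quad
j_L^\pm=-e^{\mp\theta}\sigma_\pm ~,\quad
j_R^\pm=-e^{\pm\theta}\sigma_\pm ~.
\label{j}
\end{equation}

In each final meson, the charm spin is coupled to light degrees of
freedom of spin $\frac12$. Up to normalization and the phases of the
states, the Clebsch-Gordan matrices are $M_1=1$ for the $D^+$,
$M_1=\vec\epsilon_1^{\,*}\cdot\vec\sigma$ for the $D^{*+}$, $M_2=1$ for
the $D^-$, and $M_2=-\vec\epsilon_2^{\,*}\cdot\vec\sigma$ for the
$D^{*-}$. Hence
\begin{equation}
L_f=\Tr\left[M_1j_L^\mu M_2W_\mu\right] ,\qquad
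R_f=\Tr\left[M_1j_R^\mu M_2W_\mu\right] .
\label{trace}
\end{equation}
The unknown $2\times2$ matrices $W_\mu$ carry the two light spin indices.
They contain the initial state, the current $\bar d\gamma_\mu P_Lb$, the
color structure, and all soft interactions. In particular, they include
the annihilation of the spectator quark by the weak operator, as well as
soft final-state rescattering. The same $W_\mu$ appears in both traces,
because the two operators in Eq.~(\ref{LR}) differ only in the matrix
acting on the charm spins.

Since the $B$ has no spin, $W_\mu$ is invariant under rotations about
the $z$ axis, acting on the vector and spin indices together. Thus $W_0$
and $W_3$ are diagonal, and the component which multiplies $j^\pm$ is
proportional to $\sigma_\mp$. This leaves six complex constants:
\begin{align}
L_f={}&\tfrac12\Tr[M_1M_2(w_1+w_2\sigma_3)]
+\tfrac12\Tr[M_1\sigma_3M_2(w_3+w_4\sigma_3)]\nonumber\\
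&+w_+\Tr[M_1\sigma_+M_2\sigma_-]+w_-\Tr[M_1\sigma_-M_2\sigma_+] ~.
\end{align}
Evaluating the traces and using Eq.~(\ref{pol}), we obtain
\begin{align}
L_{PP}&=w_1+w_4+w_++w_- ~, & L_{VP}&=w_2+w_3+w_+-w_- ~,\nonumber\\
L_0&=-w_1-w_4+w_++w_- ~, & L_{PV}&=-w_2-w_3+w_+-w_- ~,\nonumber\\
L_\|&=\sqrt2\,(w_4-w_1) ~, & L_\perp&=\sqrt2\,(w_3-w_2) ~.
\end{align}
By Eq.~(\ref{j}), the $R_f$ are given by the same expressions with
\begin{equation}
w_{1,2}\to-w_{1,2} ~,\qquad w_{3,4}\to w_{3,4} ~,\qquad
w_\pm\to e^{\pm2\theta}w_\pm ~.
\end{equation}
This substitution interchanges $L_{PP}-L_0=2(w_4+w_1)$ and
$\sqrt2L_\|=2(w_4-w_1)$. It also interchanges $L_{VP}-L_{PV}$ and
$\sqrt2L_\perp$, and it multiplies
$L_{PP}+L_0\pm(L_{VP}+L_{PV})=4w_\pm$ by $e^{\pm2\theta}$. This proves
Eq.~(\ref{spin}). Neither the number of colors nor the light flavors
entered the argument, so the relations also hold for the corresponding
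$B^-$ and $B_s$ decays.

Factorization provides a check. It is the special case
$W_\mu\propto e^{\theta\sigma_3/2}\bar\sigma_\mu$, for which
Eq.~(\ref{trace}) gives, up to a common factor,
\begin{gather}
L_{PP}=L_0=\cosh\tfrac{3\theta}2 ~,\qquad
L_{VP}=L_{PV}=-\sinh\tfrac{3\theta}2 ~,\nonumber\\
R_{PP}=\sqrt2L_\|=2\cosh\tfrac\theta2 ~,\qquad
R_{VP}=\sqrt2L_\perp=2\sinh\tfrac\theta2 ~,
\label{check}
\end{gather}
with the other $R_f$ equal to zero. Thus
$R_{PP}/L_{PP}=2m_D/(m_B-m_D)$ and $R_{VP}/L_{VP}=-2m_D/(m_B+m_D)$. These
are the heavy-quark limits of the known ratios \cite{Xing}, which are
obtained in a different way, from the quark equations of motion.

For the physical charm mass, Eq.~(\ref{spin}) has corrections of order
$\Lambda_{\rm QCD}/m_c$, and corrections from hard gluons. We denote
their size collectively by $\varepsilon_Q$. The factorizable part of
these corrections can be removed exactly. Write $L_f=L_f^F+L_f^N$ and
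$R_f=R_f^F+R_f^N$, where the superscript $F$ denotes the product of the
$\bdbar\to D^{(*)+}$ and vacuum-to-$D^{(*)-}$ matrix elements in full
QCD. In terms of the usual form factors \cite{BSW}, and up to a common
factor,
\begin{gather}
L^F_{PP}=f_D(m_B^2-m_D^2)F_0 ~,\qquad L_0^F=f_{D^*}m_{D^*}H_0 ~,\nonumber\\
L_\|^F=\sqrt2f_{D^*}m_{D^*}(m_B+m_{D^*})A_1 ~,\\
R_0^F=R_\|^F=0 ~,\qquad
\frac{R^F_{PP}}{L^F_{PP}}=r\equiv\frac{2m_D^2}{(m_b-m_c)(m_c+m_d)} ~.
\nonumber
\end{gather}
Here $F_0$ is evaluated at $m_D^2$, $A_{1,2}$ at $m_{D^*}^2$, and
\begin{equation}
2m_{D^*}^2H_0=(m_B^2-2m_{D^*}^2)(m_B+m_{D^*})A_1
-\frac{m_B^2(m_B^2-4m_{D^*}^2)}{m_B+m_{D^*}}\,A_2 ~.
\end{equation}
We introduce two positive constants,
\begin{equation}
\zeta=\frac{L_0^F}{L_{PP}^F} ~,\qquad z=\frac{\sqrt2L_\|^F}{r\,L_0^F} ~,
\label{zeta}
\end{equation}
which involve only masses, decay constants and semileptonic form
factors. By Eq.~(\ref{check}), both tend to 1 in the heavy-quark
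limit\footnote{With the running masses $m_b(m_b)=4.2$~GeV and
$m_c(m_b)=0.92$~GeV, $r=2.3$. Heavy-quark form-factor ratios give
$zr=2m_{D^*}/(m_B-m_{D^*})=1.23$, so that $z=0.53$. The departure of $z$
from 1 is mostly due to the running of the scalar densities between $m_c$
and $m_b$: at $\mu=m_c$ one has $r\simeq1.2$.}. The first line of
Eq.~(\ref{spin}) is replaced by
\begin{align}
\zeta L_{PP}-L_0-\sqrt2\,zR_\|&=\sqrt2\,\varepsilon_1L_\| ~,\nonumber\\
z\,(\zeta R_{PP}-R_0)-\sqrt2L_\|&=\sqrt2\,\varepsilon_2L_\| ~,
\label{eps}
\end{align}
which defines the corrections $\varepsilon_{1}$ and $\varepsilon_{2}$.

These corrections are doubly suppressed. Because of Eq.~(\ref{zeta}),
the factorized amplitudes cancel on the left-hand sides for any quark
masses, leaving
\begin{align}
\sqrt2\,\varepsilon_1L_\|&=\big[L_{PP}^N-L_0^N-\sqrt2R_\|^N\big]
+(\zeta-1)L_{PP}^N-\sqrt2(z-1)R_\|^N ~,\nonumber\\
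\sqrt2\,\varepsilon_2L_\|&=\big[R_{PP}^N-R_0^N-\sqrt2L_\|^N\big]
+(z\zeta-1)R_{PP}^N-(z-1)R_0^N ~.
\end{align}
Every term on the right is nonfactorizable. In the large-$N_c$ expansion
\cite{tHooft}, such terms are of relative order $1/N_c$ (exchange) or
$1/N_c^2$ (the rest). Every term also vanishes in the heavy-quark limit.
For the square brackets, this is because the full amplitudes and the
factorized ones both obey Eq.~(\ref{spin}), at each order in $1/N_c$.
Therefore
\begin{equation}
\varepsilon_{1,2}=O(\varepsilon_Q/N_c) ~.
\label{double}
\end{equation}

We can now extract $\gamma$. Setting $\varepsilon_{1,2}=0$ in
Eq.~(\ref{eps}) and taking magnitudes, we have
\begin{align}
z\zeta\,|R_{PP}|&=\big|zR_0+\sqrt2L_\|\big| ~,\label{main}\\
\zeta\,|L_{PP}|&=\big|L_0+\sqrt2\,zR_\|\big| ~.\label{second}
\end{align}
The left-hand sides involve only $D^+D^-$, and the right-hand sides only
$D^{*+}D^{*-}$, so the two unmeasurable phases have dropped out. With
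Eqs.~(\ref{xy}) and (\ref{inv}), the square of Eq.~(\ref{main}) is a
quadratic equation for $\cot\gamma$ with known coefficients. This is our
main result.

Its content is easiest to see if we ignore $|\pi_u-\pi_c|\simeq0.004$,
as we do in the following discussion of roots and errors.
Eq.~(\ref{inv}) then becomes
\begin{equation}
L_f=\frac{x_f-y_f\cot\beta}{c_T} ~,\qquad
R_f=\frac{y_f(\cot\beta+\cot\gamma)-g_L^uL_f}{g_R^u} ~.
\label{simple}
\end{equation}
The $L_f$ are now measured independently of $\gamma$, and
Eq.~(\ref{main}) reads
\begin{equation}
\cot\gamma=-\cot\beta+
\frac{\sqrt2\,g_R^uL_\|/z+g_L^u(\zeta L_{PP}-L_0)}{\zeta y_{PP}-y_0} ~.
\end{equation}
Here the phase of the $D^+D^-$ amplitudes relative to the $D^{*+}D^{*-}$
amplitudes is chosen to make the right-hand side real.

The second root of the quadratic is eliminated by Eq.~(\ref{second}).
Suppose that a trial value of $\cot\beta+\cot\gamma$ is $1+e$ times the
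true one. Then $R_f\to R_f+e(R_f+kL_f)$, with
$k=g_L^u/g_R^u\simeq0.86+0.05i$. For factorized amplitudes,
Eqs.~(\ref{main}) and (\ref{second}) become $|r+e(r+k)|=|r+ek|$ and
$|1+ez^2rk|=1$. Besides $e=0$, their roots are, respectively,
\begin{equation}
e=-\frac{2r}{r+2\re k}\simeq-1.1 ~,\qquad
e=-\frac{2\re k}{z^2r|k|^2}\simeq-3.6 ~.
\end{equation}
These are far from zero and from each other. The common root is thus
unique, and by continuity it remains so for amplitudes in a neighborhood
of the factorized ones.

How do the corrections propagate to $\gamma$? Let $F$ be the logarithm
of the ratio of the left- and right-hand sides of Eq.~(\ref{main}). At
the true value of $\gamma$, Eq.~(\ref{eps}) gives
$F=\re[\sqrt2\varepsilon_2L_\|/(z\zeta R_{PP})]$ to first order. From
Eq.~(\ref{simple}), $dR_f/d\cot\gamma=\bar\eta(R_f+kL_f)$. Using both
lines of Eq.~(\ref{eps}) at zeroth order, we get
\begin{equation}
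\frac{dF}{d\cot\gamma}
=\re\left[\frac{1}{\zeta R_{PP}}\,
\frac{d(\zeta R_{PP}-R_0)}{d\cot\gamma}\right]
=\bar\eta\,\re\frac{\sqrt2\,(L_\|+z^2kR_\|)}{z\zeta R_{PP}} ~.
\end{equation}
The root of $F$ is therefore displaced by
\begin{equation}
\delta\cot\gamma=-\frac1{\bar\eta}\,
\frac{\re(\varepsilon_2L_\|/R_{PP})}{\re[(L_\|+z^2kR_\|)/R_{PP}]}
\simeq-\frac{\re\varepsilon_2}{\bar\eta} ~,
\label{ourerr}
\end{equation}
where the last form holds at leading order in $1/N_c$.

Unlike Eq.~(\ref{su3err}), this contains no small penguin-to-tree ratio.
At the same order,
$b_{PP}/a_{PP}=(g_L^u+rg_R^u)/(g_L^c+rg_R^c)\simeq-0.13-0.05i$. For
$\bar\eta=0.35$, the two methods give
\begin{equation}
|\delta\cot\gamma|\simeq22\,|\varepsilon_{\rm SU(3)}|
\quad\mbox{[SU(3)]} ~,\qquad
|\delta\cot\gamma|\simeq2.9\,|\re\varepsilon_2|
\quad\mbox{[Eq.~(\ref{main})]} ~.
\label{compare}
\end{equation}
One could also avoid the small denominator by simply computing $b_f/a_f$
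in factorization. However, the error would then be of order $1/N_c$,
without the additional factor $\varepsilon_Q$ of Eq.~(\ref{double}).

The double ratio of Ref.~\cite{DL} does not escape the amplification in
Eq.~(\ref{su3err}). It fixes $|a_f/a_{f'}|$ for two polarizations of
$D^{*+}D^{*-}$, so that $b_{PP}/a_{PP}$ is replaced by
\begin{equation}
\frac{b_f}{a_f}-\frac{b_{f'}}{a_{f'}}
={\cal D}\,\frac{R_fL_{f'}-R_{f'}L_f}{a_fa_{f'}} ~.
\end{equation}
Here $|{\cal D}|\simeq0.04$, and the $R_f$ vanish in factorization for
all three polarizations. Thus, to the accuracy of Eq.~(\ref{ab}), the
double ratio becomes independent of $\gamma$ in the very limit that is
used to control its SU(3) breaking.

Up to now we have taken $\beta$ from other decays. In fact,
Eqs.~(\ref{main}) and (\ref{second}) determine both phases. An error
$\delta\beta$ in the assumed mixing phase changes $y_f$ by
$x_f\,\delta\beta$. To leading order in the penguin coefficients, the
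$L_f$ are unchanged, while
\begin{equation}
\delta R_f=sL_f+eR_f ~,\qquad
s=\frac{g_L^c}{g_R^u}\,\frac{\delta\beta}{\bar\eta}+ek ~.
\end{equation}
We linearize about the factorized amplitudes. Since
$\zeta L^F_{PP}=L_0^F$, $s$ cancels in Eq.~(\ref{main}), which gives
$e=-\re\varepsilon_2$ as before. Eq.~(\ref{second}) gives
$z\re s=\re\varepsilon_1$. This system is nonsingular, because
$\re(g_L^c/g_R^u)\simeq-24$ is nonzero, and
\begin{equation}
\delta\beta=\bar\eta\;
\frac{z^{-1}\re\varepsilon_1+\re k\,\re\varepsilon_2}{\re(g_L^c/g_R^u)}
\simeq-1.6^\circ\,\re\varepsilon_1-0.7^\circ\,\re\varepsilon_2 ~.
\label{betaerr}
\end{equation}
Even then, one condition is left over. For $\varepsilon_{1,2}=0$,
Eq.~(\ref{eps}) requires the measurable ratios $R_{PP}/L_{PP}$ and
$(zR_0+\sqrt2L_\|)/(L_0+\sqrt2zR_\|)$ to have the same phase. This
provides an experimental test of the method.

It remains to put numbers on the errors. Eqs.~(\ref{spin}),
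(\ref{double}) and (\ref{ourerr}) have been derived in the stated
limits. The numbers which follow are power-counting estimates, as in
Ref.~\cite{DL}, and are not bounds. Since $L_f$ and $R_f$ are
reconstructed from Eq.~(\ref{ab}), any inaccuracy in that equation acts
as a further contribution to $\varepsilon_{1,2}$. There are three main
sources of error.

The first is nonfactorizable breaking of spin symmetry. We take the
nonfactorizable amplitudes to be 20--30\% of the total, in line with the
measured exchange amplitude, and take $\varepsilon_Q$ to be 25--30\%.
This contributes 5--9\% to $\varepsilon_{1,2}$. The second is the color
remainder dropped below Eq.~(\ref{LR}). Its coefficients are less than
9\% of $|g_R^u|$, so octet matrix elements of relative size $1/3$
contribute about 3\%. The third is the correction to the loop term
$\pi_u$ from higher orders in $\alpha_s$ and from power corrections,
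which is not covered by Eq.~(\ref{double}). It contributes
$\delta\pi_u/g_R^u$ to $\varepsilon_2$. Since $|\pi_u/g_R^u|\simeq1/3$, a
30\% correction with the least favorable phase gives 10\%. By
comparison, even a 100\% error on $\pi_c$ gives only about 2\%. A
fractional error in the input $z\zeta$ adds directly to $\varepsilon_2$,
and is unimportant at the level of a few percent.

Adding the three main errors in quadrature gives about 13\%. This
corresponds to $\delta\cot\gamma\simeq0.37$, or
$\delta\gamma\simeq18^\circ$, and to $\delta\beta\simeq0.3^\circ$ or
less. The perturbative parts of the first and third errors can be
reduced by higher-order matching calculations, which we have not
attempted. For the SU(3) methods, the 5--10\% of Ref.~\cite{DL}
corresponds to $\delta\cot\gamma\simeq1.1$--$2.2$, even before allowing
for the large exchange amplitude. The smaller of these errors already
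spans $33^\circ<\gamma<123^\circ$. The U-spin method of
Ref.~\cite{Fleischer} includes exchange, but the counting used above
gives it $\varepsilon_{\rm SU(3)}\simeq5$--9\%, with a similar result. To
match the present method, an SU(3) relation would have to fix $|a_{PP}|$
to better than 2\%.

The method has two limitations. First, it uses the SM penguin
coefficients and the unitarity relation
$1/\bar\eta=\cot\beta+\cot\gamma$. It is therefore a test of the SM, to
be compared with $B\to DK$, whose precision it does not approach.
Second, the signal is small. The phases of $\bar A_f/A_f$ for $f=PP$ and
$f=0$ differ by $2\bar\eta\re(b_{PP}/a_{PP}-b_0/a_0)\simeq-4^\circ$, so
the two mixing-induced asymmetries differ by about 0.05. The experimental
error for $D^+D^-$ is about 0.1 \cite{LHCb}, and must fall by more than
an order of magnitude before our theoretical error matters. The SU(3)
methods rely on an asymmetry shift of similar size.

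To conclude, charm-quark spin symmetry determines the $(V-A)(V+A)$
penguin matrix elements in $\bd\to D^{(*)+}D^{(*)-}$ from the tree matrix
elements, with exchange contributions and soft rescattering included. As
a result, both $\gamma$ and $\beta$ can be obtained from
$\bd(t)\to D^+D^-$ and $\bd(t)\to D^{*+}D^{*-}$. No $D_s$ or $B_s$ mode
is used, so the SU(3)-breaking obstruction of Refs.~\cite{GRP,JS} does
not arise. The hadronic relations are violated only by terms which are
suppressed in both the heavy-quark and the large-$N_c$ expansions, and
their effect on $\cot\gamma$ is not enhanced by the tree-to-penguin
ratio. We estimate that the total theoretical error on $\cot\gamma$ is
three to six times smaller than in the SU(3) methods.

\end{document}
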